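\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\JS}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\eps}{\varepsilon}

\swapnumbers
\newtheoremstyle{num}{}{}{\itshape}{}{\scshape}{:}{ }{}
\theoremstyle{num}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Point-like systems and the Jiang--Su algebra]
{A short construction of minimal homeomorphisms on point-like spaces
and of the Jiang--Su algebra as an equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley, Putnam and Strung realised the Jiang--Su algebra as the
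$\Cs$-algebra of a minimal \'etale equivalence relation. The relation
comes from breaking one orbit of a minimal, uniquely ergodic homeomorphism
of a finite-dimensional space with the cohomology of a point. We give a
short proof of their theorem. Our space is an inverse limit of
three-spheres under null-homotopic maps, each given by one formula, and our
homeomorphism is a limit of rotations of finite order. No minimal system is
needed as input. A variation of the construction realises every metrizable
Choquet simplex as the space of invariant measures.
\end{abstract}

\maketitle

\section{Introduction}

A simple nuclear $\Cs$-algebra is often easiest to study through a
dynamical system which produces it. For the Jiang--Su algebra $\JS$
\cite{JS}, such a system is not easy to find. This algebra is simple and
infinite-dimensional, yet it has the $K$-theory and the tracial state space
of $\mathbb{C}$. Its place in the classification programme resembles that
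of the hyperfinite $\mathrm{II}_1$ factor among von Neumann algebras.
However, while that factor arises from every free ergodic probability
measure preserving transformation, $\JS$ is never a crossed product by a
homeomorphism, because its $K_1$-group vanishes.

Deeley, Putnam and Strung \cite{DPS} overcame this by breaking an orbit, a
technique which goes back to Putnam's work on Cantor systems \cite{Put}. To
obtain the right $K$-theory they needed a minimal homeomorphism of a
\emph{point-like} space, meaning a compact metric space with the \v{C}ech
cohomology and $K$-theory of a point. An infinite space with such a
homeomorphism cannot be an absolute neighbourhood retract, by the Lefschetz
fixed point theorem. Their main result is the following.

\begin{theorem}\label{main}
There is an infinite, connected, finite-dimensional, point-like space $Z$
with a minimal, uniquely ergodic homeomorphism $\zeta$. For every $y\in Z$,
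the relation $\E_y$ obtained by breaking the orbit of $y$ is a minimal
\'etale equivalence relation on $Z$, and $\Cs(\E_y)\cong\JS$.
\end{theorem}

Most of \cite{DPS} is occupied by the construction of $(Z,\zeta)$. It
starts from a minimal diffeomorphism of an odd sphere, supplied by Fathi
and Herman \cite{FH}. A Baire category argument gives an invariant line,
which is then given an equivariant tubular neighbourhood and blown up by
completing its complement in a sequence of metrics. These systems remain an
ingredient of current work \cite{CHS,ES}, and we know of no other
construction of them in the literature.

Other \'etale equivalence relations with $\Cs$-algebra $\JS$ were found by
Li \cite{Li} and by Austin and Mitra \cite{AM}, and Obermeyer and Winter
\cite{OW} recently gave a diagonal in $\JS$ by generators and relations.
These authors arrange the connecting maps of a system of dimension drop
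algebras to respect diagonals, and then apply a theory of limits of Cartan
pairs or of groupoids. That route has the merit of needing only the
classification theorem of \cite{JS}. It does not supply the homeomorphism
or the point-like space of Theorem~\ref{main}.

Here we prove all of Theorem~\ref{main} with no minimal diffeomorphism, no
blow-up and no limit of groupoids. We let $Z$ be an inverse limit of copies
of the group $S^3$, with bonding maps of the form
\[
f(x)=c(x)\,\gamma(\sigma(x)).
\]
The first factor is null-homotopic and intertwines two rotations of finite
order. The second runs rapidly along a space-filling curve, and is
null-homotopic because $\sigma$ is real-valued. The limit is therefore
point-like for a trivial reason. The first factor provides the
homeomorphism, and the second makes it minimal and uniquely ergodic.

The ingredients have a history. Perturbing a rational rotation after
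equidistributing the orbits of a circle action is the method of Anosov and
Katok \cite{AK}, as used in \cite{FH}. Equivariant maps of degree zero on
$S^3$ were used by Conner and Floyd \cite{CF} to build periodic maps
without fixed points, and a related idea underlies the free $p$-adic action
on a cell-like set due to Bestvina and Edwards. In particular, maps like
those in Lemma~\ref{degree} are known; see \cite[Corollary 1.3]{CD} and the
references there. Our contribution is to run the Anosov--Katok scheme with
such maps in place of conjugacies. The passage from $(Z,\zeta)$ to $\JS$
follows the plan of \cite[Proposition 2.8]{DPS} and, as there, ends with an
appeal to classification.

Section~\ref{construct} builds the system, and Section~\ref{algebra}
identifies the algebra and completes the proof of Theorem~\ref{main}. In
\cite{DPS}, systems with several ergodic measures are also obtained, as
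extensions of Windsor's diffeomorphisms \cite{Win}. Our systems do not come
with a factor map onto a sphere, but in Section~\ref{simplex} we show that
they can have any simplex of invariant measures. That section is not needed
for Theorem~\ref{main}. Section~\ref{outlook} raises two questions.

\section{Building the system}\label{construct}

Regard $S^3\subset\mathbb{C}^2$ as the group of unit quaternions
$(z,w)=z+w\mathbf{j}$, with Haar probability measure $m$. The circle $\T$,
with Haar probability measure $dt$, acts by left multiplication:
$t(z,w)=(tz,tw)$. For $z=re^{i\theta}$ and $k\ge1$ put
$z^{[k]}=re^{ik\theta}$, so that $(tz)^{[k]}=t^kz^{[k]}$ for $t\in\T$. All
maps are continuous.

\begin{lemma}\label{degree}
For every $N\ge1$ there is a null-homotopic map $c:S^3\to S^3$ such that
$c(\mu x)=\mu^Nc(x)$ whenever $\mu^{N^2}=1$.
\end{lemma}

\begin{proof}
The map $g(z,w)=(z^{[N]},w^{[N]})$ has degree $N^2$ and satisfies
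$g(tx)=t^Ng(x)$. The quotient $L$ of $S^3$ by the $N^2$-th roots of unity
is a closed oriented $3$-manifold. Collapsing the complement of a ball
gives a map $L\to S^3$ of degree $-1$. Its composite $h:S^3\to L\to S^3$
with the covering map has degree $-N^2$ and is invariant under these roots
of unity. Put $c(x)=g(x)h(x)$. Degrees add under pointwise multiplication,
so $c$ has degree zero and is null-homotopic by Hopf's theorem.
\end{proof}

Next we need real functions which oscillate on every orbit of the circle.

\begin{lemma}\label{oscillate}
There are maps $\sigma_k:S^3\to\R$, $k\ge1$, such that
$\sigma_k(\mu x)=\sigma_k(x)$ whenever $\mu^k=1$ and, for every
$\Psi\in C(S^3\times\R/\ZZ)$,
\[
\int_\T\Psi(tx,\sigma_k(tx))\,dt\;\longrightarrow\;
\int_\T\int_0^1\Psi(tx,u)\,du\,dt
\]
uniformly in $x\in S^3$ as $k\to\infty$.
\end{lemma}

\begin{proof}
On the closed unit disc $D$ define
$\phi(re^{i\theta})=\min(2r,1)\,|\theta|/\pi$, where $|\theta|\le\pi$. If
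$|a|\ge1/2$, then $t\mapsto\phi(ta)$ carries $dt$ to Lebesgue measure on
$[0,1]$. Put
\[
\sigma_k(z,w)=\phi(z^{[k]})+\phi(w^{[k^2]}).
\]
The invariance is clear. For a compact space $K$ and
$\Phi\in C(\T^3\times K)$, we have
\[
\int_\T\Phi(t,t^k,t^{k^2},p)\,dt\;\longrightarrow\;
\int_{\T^3}\Phi(t_0,t_1,t_2,p)\,dt_0\,dt_1\,dt_2
\]
uniformly in $p\in K$. Indeed, if $\Phi$ is a character of $\T^3$ times a
function on $K$, the two sides are equal for large $k$, and such functions
span a dense subspace. Apply this to $K=S^3\times D\times D$ and
\[
\Phi(t_0,t_1,t_2,(x,a,b))=\Psi\bigl(t_0x,\phi(t_1a)+\phi(t_2b)\bigr)
\]
at the point $p=(x,z^{[k]},w^{[k^2]})$, where $x=(z,w)$. The left side is
the first integral in the statement. One of $|z|$ and $|w|$ is at least
$1/2$, and integrating first in the corresponding variable $t_1$ or $t_2$
turns the right side into the second.
\end{proof}

Fix a loop $\gamma:\R/\ZZ\to S^3$ which carries Lebesgue measure to $m$. To
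obtain one, run forwards and then backwards along Hilbert's curve
$[0,1]\to[0,1]^3$, which preserves Lebesgue measure \cite{Sag}, and compose
with
$(r,a,b)\mapsto(\sqrt r\,e^{2\pi ia},\sqrt{1-r}\,e^{2\pi ib})$. The next
lemma is the inductive step.

\begin{lemma}\label{step}
Let $d$ be a metric inducing the topology of $S^3$, let $\lambda\in\T$ have
finite order $N$, and let $\eps>0$. There are a null-homotopic map
$f:S^3\to S^3$ and $\kappa\in\T$ of finite order $M>N$ such that, for every
$x\in S^3$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d(f(\kappa^jx),\lambda^jf(x))\le\eps$ for $|j|\le N$;
\item the points $f(\kappa^jx)$, $0\le j<M$, are $\eps$-dense for $d$;
\item the mean of any real $1$-Lipschitz function $F$ on $(S^3,d)$ over
these points is within $\eps$ of $\int F\,dm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $m$ has full support, and the $1$-Lipschitz functions form a
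compact set modulo constants. So (ii) and (iii) hold as soon as the measure
$\frac1M\sum_{j<M}\delta_{f(\kappa^jx)}$ is weak$^*$ close enough to $m$.
Thus there are a finite set $\mathcal{F}\subset C(S^3)$ and $\delta>0$ for
which it suffices to have
\begin{equation}\label{mean}
\Bigl|\frac1M\sum_{j=0}^{M-1}F(f(\kappa^jx))-\int F\,dm\Bigr|<2\delta
\qquad(F\in\mathcal{F},\ x\in S^3).
\end{equation}

Choose $\mu\in\T$ with $\mu^N=\lambda$, so that $\mu^{N^2}=1$, and take $c$
from Lemma~\ref{degree}. For a multiple $k$ of $N^2$, put
\[
f(x)=c(x)\,\gamma(\sigma_k(x)).
\]
Then $f(\mu x)=\lambda f(x)$. The homotopy $c(x)\gamma(s\sigma_k(x))$,
$0\le s\le1$, shows that $f$ is null-homotopic. Apply
Lemma~\ref{oscillate} to $\Psi(x,u)=F(c(x)\gamma(u))$. Since $m$ is left
invariant, $\int_0^1\Psi(x,u)\,du=\int F\,dm$ for every $x$. We may
therefore fix $k$ so that $\int_\T F(f(tx))\,dt$ is within $\delta$ of
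$\int F\,dm$ for all $F\in\mathcal{F}$ and all $x$.

Now let $\kappa$ tend to $\mu$ through roots of unity different from $\mu$.
Then (i) eventually holds, by uniform continuity. The order $M$ of $\kappa$
tends to infinity, and the mean in \eqref{mean} is a Riemann sum for
$\int_\T F(f(tx))\,dt$. Hence \eqref{mean} eventually holds too.
\end{proof}

Put $\eps_n=2^{-n}$ and $\lambda_1=1$, and let $d_1$ be the Euclidean
metric. Given $d_n$ and a root of unity $\lambda_n$ of order $N_n$, apply
Lemma~\ref{step} to $d_n,\lambda_n,\eps_n$. Call the resulting map $f_n$
and the resulting root of unity $\lambda_{n+1}$, and set
\[
d_{n+1}(x,y)=\max\Bigl\{|x-y|,\ \max_{t\in\T}d_n(f_n(tx),f_n(ty))\Bigr\}.
\]
Each $d_n$ is a $\T$-invariant metric inducing the usual topology, and
$f_n$ is $1$-Lipschitz from $d_{n+1}$ to $d_n$.

\begin{defn}
Let $Z=\{(x_n)_{n\ge1}\in(S^3)^{\mathbb N}\mid x_n=f_n(x_{n+1})
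\text{ for all }n\}$.
\end{defn}

For $x,y\in Z$, the number $d_n(x_n,y_n)$ bounds $|x_i-y_i|$ for all
$i\le n$. Write $f_{n,r}=f_n\circ\dots\circ f_{r-1}$ for $r\ge n$, with
$f_{n,n}$ the identity. Induction on $r$, using (i), gives
\begin{equation}\label{telescope}
d_n\bigl(f_{n,r}(\lambda_r^jv),\lambda_n^jf_{n,r}(v)\bigr)
\le\eps_n+\dots+\eps_{r-1}\le2\eps_n
\qquad(v\in S^3,\ |j|\le N_n).
\end{equation}

\begin{prop}\label{homeo}
There is a homeomorphism $\zeta$ of $Z$ such that
\begin{equation}\label{shadow}
d_n\bigl((\zeta^jx)_n,\lambda_n^jx_n\bigr)\le2\eps_n
\qquad(x\in Z,\ n\ge1,\ |j|\le N_n).
\end{equation}
\end{prop}

\begin{proof}
For $j\in\ZZ$ and $x\in Z$ define
$\zeta_j(x)_i=\lim_{r\to\infty}f_{i,r}(\lambda_r^jx_r)$. By
\eqref{telescope} with $v=x_r$, the terms with indices $r\ge n\ge i$ are
within $2\eps_n$ of each other once $N_n\ge|j|$. So the limit exists
uniformly in $x$ and defines a continuous map $\zeta_j:Z\to Z$. Letting
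$r\to\infty$ in \eqref{telescope} gives \eqref{shadow} with $\zeta_j$ in
place of $\zeta^j$. As $d_n$ is $\T$-invariant, it follows that for large
$n$ both $(\zeta_j\zeta_lx)_n$ and $(\zeta_{j+l}x)_n$ are within $4\eps_n$
of $\lambda_n^{j+l}x_n$. Hence $\zeta_j\zeta_l=\zeta_{j+l}$. Since
$\zeta_0$ is the identity, we may take $\zeta=\zeta_1$.
\end{proof}

\begin{theorem}\label{system}
The homeomorphism $\zeta$ is minimal and uniquely ergodic. The space $Z$ is
infinite, connected and point-like, and $\dim Z\le3$.
\end{theorem}

\begin{proof}
Applying $f_n$ to \eqref{shadow} at level $n+1$ gives
\begin{equation}\label{orbit}
d_n\bigl((\zeta^jx)_n,f_n(\lambda_{n+1}^jx_{n+1})\bigr)
\le2\eps_{n+1}\le\eps_n\qquad(0\le j<N_{n+1}).
\end{equation}
By (ii), the $n$-th coordinates of any orbit are therefore $2\eps_n$-dense
in $(S^3,d_n)$. This holds for all $n$, so every orbit is dense in $Z$.

Let $F$ be $1$-Lipschitz for the Euclidean metric and let $i\le n$. Then
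$F\circ f_{i,n}$ is $1$-Lipschitz for $d_n$, so \eqref{orbit} and (iii)
give
\[
\Bigl|\frac1{N_{n+1}}\sum_{j=0}^{N_{n+1}-1}F((\zeta^jx)_i)
-\int F\circ f_{i,n}\,dm\Bigr|\le2\eps_n\qquad(x\in Z).
\]
The integrals of $x\mapsto F(x_i)$ against two invariant probability
measures thus differ by at most $4\eps_n$, for every $n\geq i$. The two
measures have the same marginal in each coordinate, so they are equal.

As an inverse limit of three-dimensional continua, $Z$ is a nonempty
continuum of dimension at most three. Its first coordinates are $1$-dense
in $(S^3,d_1)$, so it has more than one point and is therefore infinite.
Finally, \v{C}ech cohomology and $K$-theory turn inverse limits into direct
limits, and the null-homotopic maps $f_n$ induce zero on the reduced
groups.
\end{proof}

\section{The Jiang--Su algebra from a broken orbit}\label{algebra}

We first state the general results that we use. In (A) and (B), $\E$ is a
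second countable, amenable, \'etale equivalence relation on a compact
metric space $X$.

\begin{enumerate}[label=(\Alph*)]
\item The full and reduced $\Cs$-algebras of $\E$ agree and are nuclear
\cite{AR}, and they satisfy the UCT \cite{Tu}. If $\E$ is minimal, that is,
if all its classes are dense, then $\Cs(\E)$ is simple. Restriction to
$C(X)$ identifies the tracial states with the $\E$-invariant probability
measures \cite[II.4.6, II.5.4]{Ren}.

\item If every compact subset of $\E$ lies in a compact subgroupoid, then
$\Cs(\E)$ has nuclear dimension at most $\dim X$. This is the case of
dynamic asymptotic dimension zero in \cite[Theorem 8.6]{GWY}.

\item Let $A$ be the covariance algebra of an isomorphism $J'\to J$ between
ideals of $C(X)$. There is a six-term exact sequence
\[
\cdots\to K_*(J)\to K_*(C(X))\to K_*(A)\to K_{*+1}(J)\to\cdots,
\]
where $K_*(C(X))\to K_*(A)$ is induced by the inclusion
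\cite[Theorem 7.1]{Exel}.

\item Separable, unital, simple, infinite-dimensional $\Cs$-algebras with
finite nuclear dimension which satisfy the UCT are isomorphic if their
Elliott invariants are isomorphic \cite[Corollary D]{TWW}.
\end{enumerate}

Let $\zeta$ be a minimal homeomorphism of an infinite compact metric space
$Z$. It has no periodic points, so $(x,n)\mapsto(x,\zeta^nx)$ identifies
$Z\times\ZZ$ with the orbit relation. With the product topology, this
relation is \'etale and amenable.

\begin{defn}
For $Y\subset Z$, let $\E_Y$ be the equivalence relation generated by the
pairs $(x,\zeta x)$ with $x\notin Y$. For $y\in Z$, write
$\E_y=\E_{\{y\}}$.
\end{defn}

Thus, for $n\ge0$, the pair $(x,\zeta^nx)$ is in $\E_Y$ exactly when none
of $x,\dots,\zeta^{n-1}x$ is in $Y$. It follows that $\E_Y$ is open in
$Z\times\ZZ$ if $Y$ is closed, and closed if $Y$ is open.

\begin{prop}\label{invariant}
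Suppose that $Z$ is finite-dimensional and point-like, and let $y\in Z$.
Then $\E_y$ is a minimal \'etale equivalence relation and $A=\Cs(\E_y)$
satisfies the hypotheses of \textup{(D)}. Moreover,
\[
(K_0(A),K_0(A)_+,[1],K_1(A))\cong(\ZZ,\ZZ_+,1,0),
\]
and $T(A)$ is affinely homeomorphic to the simplex of $\zeta$-invariant
probability measures.
\end{prop}

\begin{proof}
Being open in the orbit relation, $\E_y$ is \'etale and amenable. Each
class contains a forward or backward half-orbit, and so is dense. By (A),
the separable unital algebra $A\supset C(Z)$ is simple and satisfies the
UCT. An $\E_y$-invariant probability measure has no atoms, because the
classes are infinite. It is preserved by $\zeta$ on $Z\setminus\{y\}$, and
hence on $Z$. Conversely, $\zeta$-invariant measures are $\E_y$-invariant.
This identifies $T(A)$.

As $U$ runs over the open neighbourhoods of $y$, the sets
$\E_{\overline U}$ form a directed open cover of $\E_y$. So each compact
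subset of $\E_y$ lies in some $\E_{\overline U}\subset\E_U\subset\E_y$. By
minimality, every sufficiently long orbit segment meets $U$. The closed
subgroupoid $\E_U$ of $Z\times\ZZ$ is therefore compact, and (B) applies.

Finally, $\E_y$ is the groupoid of the partial action generated by
$\zeta:Z\setminus\{y\}\to Z\setminus\{\zeta y\}$, so $A$ is the
corresponding covariance algebra \cite{Aba}. The two ideals involved have
the reduced $K$-theory of $Z$, which is zero. By (C), $K_0(A)=\ZZ[1]$ is
infinite cyclic and $K_1(A)=0$. Since $A$ has a tracial state, the positive
cone is $\ZZ_+[1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $(Z,\zeta)$ from Theorem~\ref{system} and let $y\in Z$. By
Proposition~\ref{invariant}, $\Cs(\E_y)$ has the ordered $K$-theory of
$\mathbb{C}$ and a unique tracial state. The same is true of $\JS$
\cite{JS}. In both cases the pairing is determined by the class of the
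unit. As a simple unital inductive limit of dimension drop algebras, $\JS$
also satisfies the hypotheses of (D). Hence $\Cs(\E_y)\cong\JS$.
\end{proof}

\section{The non-uniquely ergodic case}\label{simplex}

To obtain more invariant measures we add a coordinate in $I=[0,1]$. The
use of measures on an interval to approximate a simplex follows Thomsen
\cite{Tho}. We write $P(X)$ for the probability measures on a compact
metric space $X$. If $d$ is the metric of $X$, we also write $d(\nu,\nu')$
for the supremum of $|\int F\,d\nu-\int F\,d\nu'|$ over $1$-Lipschitz
functions $F$. This metric induces the weak$^*$ topology on $P(X)$.

Fix a nonempty metrizable Choquet simplex $\Omega$, with metric $\rho$.

\begin{lemma}\label{approx}
For each $\delta>0$ there are a path $b:I\to\Omega$ and a continuous affine
map $\alpha:\Omega\to P(I)$ such that, for every $\omega$, the measure
$\alpha(\omega)$ has full support and
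$\rho\bigl(\int b\,d\alpha(\omega),\omega\bigr)<\delta$.
\end{lemma}

\begin{proof}
By \cite{LL}, $\Omega$ is an inverse limit of finite-dimensional simplices
under surjective affine maps. So there is a continuous affine map $\pi$
onto such a simplex whose fibres have diameter less than $\delta/2$. Choose
a path $b$ and, for each vertex $e$, a point $s_e\in I$ with
$\pi(b(s_e))=e$. Put $\alpha_0(\omega)=\sum_e\pi(\omega)_e\,\delta_{s_e}$,
using barycentric coordinates. Then $\int b\,d\alpha_0(\omega)$ and
$\omega$ lie in the same fibre. Take
$\alpha=(1-\eta)\alpha_0+\eta\,\mathrm{Leb}$ with $\eta>0$ small.
\end{proof}

Let $X=S^3\times I$, with $\T$ acting on the first factor.

\begin{lemma}\label{step2}
Let $s\mapsto\beta_s$ be a path in $P(I)$ consisting of measures with full
support. Then Lemma~\ref{step} holds with $X$ in place of $S^3$, provided
that in \textup{(iii)}, for $x=(v,s)$, we replace $m$ by $m\times\beta_s$.
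\end{lemma}

\begin{proof}
The quantile function $Q_s(u)=\min\{a\in I\mid\beta_s([0,a])\ge u\}$
carries Lebesgue measure to $\beta_s$. It is jointly continuous in $(s,u)$,
because the $\beta_s$ have full support. Using Hilbert's curve in
$[0,1]^4$, choose a loop $(\gamma_1,\gamma_2):\R/\ZZ\to X$ which carries
Lebesgue measure to $m\times\mathrm{Leb}$. Repeat the proof of
Lemma~\ref{step} with
\[
f(v,s)=\bigl(c(v)\gamma_1(\sigma_k(v)),\,Q_s(\gamma_2(\sigma_k(v)))\bigr).
\]
The measures $m\times\beta_s$ have full support and form a compact set, so
one choice of $\mathcal{F}$ and $\delta$ serves for all $s$. The functions
$\Psi_s(v,u)=F(c(v)\gamma_1(u),Q_s(\gamma_2(u)))$ also form a compact set,
so the convergence in Lemma~\ref{oscillate} is uniform in $s$. Since
$\int_0^1\Psi_s(v,u)\,du=\int F\,d(m\times\beta_s)$, the rest of the proof
is unchanged.
\end{proof}

\begin{theorem}\label{anysimplex}
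There is a minimal homeomorphism $\zeta$ of an infinite, connected,
point-like space $Z$ with $\dim Z\le4$ whose simplex of invariant
probability measures is affinely homeomorphic to $\Omega$.
\end{theorem}

\begin{proof}
Start with $\lambda_1=1$, $\eps_0=1$, the Euclidean metric $d_1$ on $X$,
and a pair $(\alpha_1,b_1)$ from Lemma~\ref{approx} for $\delta=1/2$. At
stage $n$ we have $\lambda_n$, $d_n$ and a pair $(\alpha_n,b_n)$ for some
$\delta\le1/(2n)$. The affine map $m_n(\omega)=m\times\alpha_n(\omega)$
then separates points at distance at least $1/n$. By compactness, we can
choose $0<\eps_n\le\eps_{n-1}/2$ such that
\begin{equation}\label{separate}
d_n(m_n(\omega),m_n(\omega'))>8\eps_n
\quad\text{whenever }\rho(\omega,\omega')\ge1/n.
\end{equation}
Next take $(\alpha_{n+1},b_{n+1})$ for a $\delta\le1/(2n+2)$ so small that
moving $\omega$ by $\delta$ moves $m_n(\omega)$ by at most $\eps_n$.
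Lemma~\ref{step2}, with $\beta_s=\alpha_n(b_{n+1}(s))$, gives $f_n$ and
$\lambda_{n+1}$. Define $d_{n+1}$ and $Z$ as in Section~\ref{construct}.
The arguments there give $\zeta$, the estimates \eqref{shadow} and
\eqref{orbit}, minimality and the stated properties of $Z$. It remains to
find the invariant measures. For $\nu\in P(Z)$, let $\nu_n$ denote its
$n$-th marginal, and note that $d_n(\nu_n,\nu'_n)$ is nondecreasing in $n$.

If $\theta\in P(X)$ is $\lambda_{n+1}$-invariant, integrating (iii) against
$\theta$ gives
\begin{equation}\label{push}
d_n\Bigl((f_n)_*\theta,\
m_n\bigl(\textstyle\int b_{n+1}(s)\,d\theta(v,s)\bigr)\Bigr)\le\eps_n .
\end{equation}
In particular, $d_n((f_n)_*m_{n+1}(\omega),m_n(\omega))\le2\eps_n$. So for
each $n$ the measures $(f_{n,r})_*m_r(\omega)$ converge as $r\to\infty$,
uniformly in $\omega$. The limits are the marginals of a measure
$\Theta(\omega)\in P(Z)$, and
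\[
d_n(\Theta(\omega)_n,m_n(\omega))\le4\eps_n .
\]
The map $\Theta$ is continuous and affine, and it is injective by
\eqref{separate}. Both $m_n(\omega)$ and $d_n$ are $\T$-invariant, so
\eqref{shadow} shows that the $n$-th marginals of $\Theta(\omega)$ and
$\zeta_*\Theta(\omega)$ are within $10\eps_n$ of each other. Hence
$\Theta(\omega)$ is $\zeta$-invariant.

Conversely, let $\nu$ be $\zeta$-invariant, and let $\theta$ be the average
of the translates of $\nu_{n+1}$ by the powers of $\lambda_{n+1}$. By
\eqref{orbit}, $d_n(\nu_n,(f_n)_*\theta)\le\eps_n$. By \eqref{push}, there
is then $\omega_n\in\Omega$ with
$d_n(\nu_n,\Theta(\omega_n)_n)\le6\eps_n$. Thus $\Theta(\omega_n)\to\nu$,
and $\nu$ lies in the compact set $\Theta(\Omega)$.
\end{proof}

By \cite[Theorem 4.5]{JS}, there is a simple, unital, projectionless
inductive limit $\JS_\Omega$ of dimension drop algebras with the ordered
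$K$-theory of $\mathbb{C}$ and with tracial state space $\Omega$.
Proposition~\ref{invariant} and (D) now give the following.

\begin{cor}
For the system of Theorem~\ref{anysimplex} and every $y\in Z$, we have
$\Cs(\E_y)\cong\JS_\Omega$.
\end{cor}

\section{Outlook}\label{outlook}

The space in Theorem~\ref{system} has dimension at most three, while the
unit space of Li's model has dimension one \cite{Li}. Can the point-like
space in Theorem~\ref{main} be taken to be one-dimensional? One may also
ask whether the rotations $\lambda_n$ can be used to write down dimension
drop subalgebras of $\Cs(\E_y)$ with dense union. This would allow the
classification theorem of \cite{JS} to replace (D).

\end{document}
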